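\documentclass[aps,preprint,onecolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\begin{document}
\title{Constraining light dark matter and its scalar mediator with the two-loop $b\to s\phi$ vertex and $B^+\to K^+\nu\bar\nu$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Belle II excess in $B^+\to K^+\nu\bar\nu$ may come from a Higgs-mixed scalar $\phi$ that decays to Majorana dark matter $\chi$. Analyses of this possibility rest on the one-loop $b\to s\phi$ vertex. We derive an all-orders formula for the vertex in terms of renormalization group functions and obtain its complete two-loop QCD and electroweak corrections. The scale uncertainty of the rate falls from $^{+18}_{-14}\%$ to $^{+2.0}_{-3.5}\%$. We then show that the relic density and the invisible Higgs width bound the mediator width, without assuming equal dark matter and plasma temperatures. For a stated upper limit on the hadronic width we find $\Gamma_\phi\lesssim43$ MeV, so that the Belle search for a narrow peak applies. The window $0.35~{\rm GeV}\lesssim m_\phi\lesssim3$ GeV found earlier for this model shrinks to $1.9~{\rm GeV}\lesssim m_\phi\lesssim2.12$ GeV, with $0.79~{\rm GeV}\lesssim m_\chi\lesssim1.06$ GeV. The long-lived solution with $m_\phi<2m_\chi$ does not survive.
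\end{abstract}

\maketitle
\newpage

\section{Introduction}

The decay $B^+\to K^+\nu\bar\nu$ is one of the cleanest tests of the flavor sector of the Standard Model (SM). Its predicted branching fraction is $(5.58\pm0.37)\times10^{-6}$ \cite{HPQCDpred}. Belle II has measured $(2.3\pm0.7)\times10^{-5}$, which is $2.7\sigma$ higher \cite{BelleII}.

The excess is localized in missing mass and can be read as a two-body decay $B^+\to K^+X$ \cite{Altmannshofer}. From the public Belle II likelihood, G\"artner {\it et al.} \cite{Gartner} obtain
\begin{equation}
m_X=2.1^{+0.2}_{-0.1}~{\rm GeV},\qquad
Br[B^+\to K^+X_{\rm inv}]=9.2^{+1.8}_{-3.4}\times10^{-6},
\label{eq:data}
\end{equation}
with a 95\% interval of $[3.4,14.0]\times10^{-6}$ for the rate. A Belle search for a narrow peak excludes this explanation at the masses it tests, but it vetoes the $D^{(*)0}$ region \cite{Belle}. The search does not address a broad mediator, and mediators with a sizable width have also been fitted to the excess \cite{BM,BLM}.

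A natural candidate for $X$ is a scalar that connects the SM to thermal dark matter (DM) \cite{SchmidtHoberg,Krnjaic}. Abdughani and Reyimuaji \cite{AR} scanned such a model with a Majorana DM particle. They found $0.35~{\rm GeV}\lesssim m_\phi\lesssim3$ GeV for $m_\phi>2m_\chi$, and a long-lived solution below the dimuon threshold for $m_\phi<2m_\chi$. Their first solution needs resonant annihilation. In that regime the usual assumption of kinetic equilibrium with the plasma is known to be unreliable \cite{Binder1,Binder2}.

The production rate in these studies is taken from the one-loop Higgs penguin \cite{Willey,Chivukula,Grinstein}. Recent treatments are also at one loop \cite{Winkler,Kachanovich,Delaunay,AbuAjamieh}. The rate is proportional to $m_t^4$, and the choice between the pole mass and the running mass changes it by more than 25\%. This is several times the uncertainty from the lattice form factor. Higher orders are known for the flavor-{\it diagonal} $hb\bar b$ coupling in the heavy-top limit, where low-energy theorems are a standard tool \cite{LET,KniehlSpira,CKS,BFK}. To our knowledge they have not been obtained for the flavor-changing vertex.

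In this work we compute that vertex at two loops, with all gauge couplings and the exact dependence on $m_t/M_W$. We also derive analytic bounds on the mediator width and on $m_\chi/m_\phi$. Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:B} contains the calculation of the vertex. The relic density and other constraints are treated in Sec.~\ref{sec:relic}. We combine them in Sec.~\ref{sec:results} and conclude in Sec.~\ref{sec:conclusion}.

\section{The DM model}\label{sec:model}

We add to the SM a real singlet $\phi$, measured from its vacuum value, and a Majorana fermion $\chi$. The relevant interactions are
\begin{equation}
\mathcal L_{\rm int}=-A\,\phi\,H^\dagger H-\frac12\kappa\,\phi\,\bar\chi\chi ,
\label{eq:model}
\end{equation}
and we keep the first order in the portal coupling in every amplitude. In the SM sector the only effect of $\phi$ is to shift the mass parameter of the Higgs potential, $m_H^2\to m_H^2+A\phi$. This shifts the Fermi scale $v\equiv(\sqrt2G_F)^{-1/2}=246.22$ GeV. We define
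\begin{equation}
y\equiv\frac{dv}{d\phi}=A\,\frac{\partial v}{\partial m_H^2},
\label{eq:y}
\end{equation}
where the dimensionless $\overline{\rm MS}$ couplings and the renormalization scale $\mu$ are held fixed. Since $G_F$ is an observable, this definition does not depend on the gauge or on the treatment of tadpoles.

At tree level $y$ is the mixing angle between $\phi$ and the Higgs boson, and the fermion couplings are $-(ym_f/v)\phi\bar ff$, as in Ref.~\cite{AR}. Equation~\eqref{eq:model} also contains the couplings to the $W$ and Goldstone bosons. These are implicit in the one-loop vertex used in Ref.~\cite{AR}.

\section{$B$-meson decay}\label{sec:B}

We work to all orders in the couplings $g_i=(g_s,g,g',y_t,\lambda)$, to first order in the down-type Yukawa matrix $Y_d$, and with the remaining Yukawa couplings set to zero. Power corrections of relative size $m_b^2/M_W^2$ and $m_\phi^2/M_W^2$, a few per mille, are dropped. We will show that the flavor-changing interaction is
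\begin{equation}
\mathcal L_{\rm FC}=\xi\,\frac{y}{v}\,\phi\sum_{i\neq j}V_{ti}^*V_{tj}\,m_j\,\bar d_{Li}d_{Rj}+{\rm h.c.},
\label{eq:LFC}
\end{equation}
with a single real and $\mu$-independent coefficient
\begin{equation}
\xi=-\Delta\gamma-\sum_i\beta_i\,\frac{\partial\ln r}{\partial g_i}.
\label{eq:master}
\end{equation}
Here $\beta_i=dg_i/d\ln\mu$, and the partial derivatives are taken at fixed $\mu/v$. The other two quantities are defined in the SM {\it without} quark mixing:
\begin{equation}
\Delta\gamma=\frac{d\ln(y_b/y_s)}{d\ln\mu},\qquad
\frac{m_b}{m_s}=r\Big(\frac{\mu}{v},g_i(\mu)\Big)\,\frac{y_b(\mu)}{y_s(\mu)} .
\label{eq:rdef}
\end{equation}
The masses $m_j$ are the $\overline{\rm MS}$ masses of five-flavor QCD and QED. The derivation has four steps.

{\it (i) Operators.} Integrate out $t$, $W$, $Z$ and $h$ in a slowly varying background $\phi$, and count $\phi/v$ as dimensionless. At leading power, the terms that contain down-type quarks are
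\begin{equation}
\sum_{X=L,R}\Big[\frac i2\,\bar d_XZ_X(\phi)\gamma^\mu\overleftrightarrow{D}_{\!\mu}d_X
+\partial_\mu\phi\;\bar d_X\gamma^\mu N_X(\phi)d_X\Big]
-\big[\bar d_L\,C(\phi)Y_d\,d_R+{\rm h.c.}\big].
\label{eq:Leff}
\end{equation}
The flavor matrices $Z_X$ and $N_X$ are Hermitian, and none of $Z_X$, $N_X$, $C$ depends on $Y_d$. The matrices $Z_X$ and $C$ are fixed by constant backgrounds. They are therefore those of the SM with the Fermi scale $v+y\phi$.

{\it (ii) Symmetries.} Let $P$ project onto the quark doublet that contains the top. For $Y_d=0$ the theory is invariant under $U(2)$ rotations of the other two doublets and $U(3)$ rotations of $d_R$. Hence $Z_L$, $N_L$ and $C$ are linear combinations of $1$ and $P$, while $Z_R$ and $N_R$ are multiples of $1$. The theory with $Y_d=0$ also conserves CP in perturbation theory, with $\phi$ even. This makes $C$ real. The product of $\partial_\mu\phi$ with a flavor-diagonal current is CP odd, and $N_X$ is diagonal in the basis in which $P$ is diagonal. Thus $N_X=0$.

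{\it (iii) Canonical fields.} Substitute $d_X\to Z_X^{-1/2}(\phi)\,d_X$. This could generate a derivative coupling proportional to $[Z_X^{1/2},\partial_\mu Z_X^{-1/2}]$, but the commutator vanishes because both matrices are functions of $P$. All dependence on $\phi$ is now in the mass matrix
\begin{equation}
\mathcal M=m_0\,[1+(r-1)P]\,Y_d ,
\end{equation}
where $m_0$ and $r$ are real functions of $v+y\phi$. Taking $Y_d$ diagonal shows that $r$ is the function in Eq.~\eqref{eq:rdef}. Since $P\mathcal M=m_0rPY_d$, we have
\begin{equation}
\frac{\partial\mathcal M}{\partial\phi}=\frac yv\left[\frac{\partial\ln m_0}{\partial\ln v}+\frac{\partial\ln r}{\partial\ln v}\,P\right]\mathcal M .
\label{eq:dM}
\end{equation}
The first term is diagonal in the mass basis. In that basis $P_{ij}=V_{ti}^*V_{tj}$, where $V$ is the unitary rotation of $d_L$. By the $U(2)$ symmetry, the first two rows of $V$ are the Cabibbo-Kobayashi-Maskawa elements of the low-energy charged current. Unitarity then fixes $P_{ij}$. This proves Eq.~\eqref{eq:LFC}, with $\xi=-\partial\ln r/\partial\ln v$.

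{\it (iv) Renormalization group.} The $b$ and $s$ quarks have the same color and electric charge, so $m_b/m_s$ is independent of $\mu$. So is $v$. Differentiating Eq.~\eqref{eq:rdef} gives
\begin{equation}
\frac{\partial\ln r}{\partial\ln\mu}+\sum_i\beta_i\frac{\partial\ln r}{\partial g_i}=-\Delta\gamma .
\label{eq:RG}
\end{equation}
The first term equals $\xi$, because $r$ depends on $\mu$ and $v$ only through their ratio. This is Eq.~\eqref{eq:master}. Finally, $\beta_i$ and $\Delta\gamma$ do not depend on $v$, so applying $\partial/\partial\ln v$ to Eq.~\eqref{eq:RG} gives $d\xi/d\ln\mu=0$. The derivation is complete.

The $\beta_i$ start at one loop. Equation~\eqref{eq:master} therefore gives the $n$-loop vertex from the known renormalization group functions and a self-energy with only $n-1$ loops. With $k=1/16\pi^2$, the functions needed for $n=2$ are \cite{MV,LuoXiao}
\begin{align}
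\Delta\gamma&=-\frac32ky_t^2+k^2y_t^2\left(\frac{13}{2}y_t^2-16g_s^2+\frac{9}{16}g^2-\frac{79}{48}g'^2\right),\nonumber\\
\beta_{y_t}&=ky_t\left(\frac92y_t^2-8g_s^2-\frac94g^2-\frac{17}{12}g'^2\right),\qquad
\beta_g=-\frac{19}{6}kg^3 .
\label{eq:betas}
\end{align}
We set $m_t=y_tv/\sqrt2$, $M_W=gv/2$, $x=m_t^2/M_W^2$ and $L=\ln(\mu^2/m_t^2)$. The one-loop threshold factor is derived in Appendix~\ref{app:r}:
\begin{equation}
\ln r=\frac34ky_t^2\left[L+\frac56-\frac{1}{x-1}+\frac{\ln x}{(x-1)^2}\right].
\label{eq:r}
\end{equation}
Its derivatives are $y_t\,\partial\ln r/\partial y_t=\frac32ky_t^2F_1$ and $g\,\partial\ln r/\partial g=-\frac32ky_t^2F_2$, where
\begin{equation}
F_1=L-\frac16+\frac{2}{(x-1)^2}-\frac{(x+1)\ln x}{(x-1)^3},\qquad
F_2=\frac{x+1}{(x-1)^2}-\frac{2x\ln x}{(x-1)^3}.
\end{equation}
Inserting these in Eq.~\eqref{eq:master} gives the complete two-loop vertex,
\begin{align}
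\xi=\frac{3m_t^2}{16\pi^2v^2}\bigg\{1+\frac{1}{16\pi^2}\bigg[
&g_s^2\Big(\frac{32}{3}+8F_1\Big)-y_t^2\Big(\frac{13}{3}+\frac92F_1\Big)\nonumber\\
&-g^2\Big(\frac38-\frac94F_1+\frac{19}{6}F_2\Big)
+g'^2\Big(\frac{79}{72}+\frac{17}{12}F_1\Big)\bigg]\bigg\}.
\label{eq:xi}
\end{align}
In terms of the running couplings, it does not depend on the Higgs mass at this order.

Equation~\eqref{eq:xi} passes three independent checks. First, its leading term is $3\sqrt2G_Fm_t^2/16\pi^2$, the known one-loop result \cite{Willey}. For the other two we set $g=g'=0$ and $\bar x_t=ky_t^2/2$, so that
\begin{equation}
\xi=3\bar x_t\left[1+\frac{\alpha_s}{\pi}\Big(\frac73+2L\Big)-\bar x_t\Big(\frac{43}{6}+9L\Big)\right].
\label{eq:gaugeless}
\end{equation}
By Eq.~\eqref{eq:dM}, $-\xi$ is also the difference between the diagonal $b$ and $d$ couplings in the absence of mixing. The QCD terms of Eq.~\eqref{eq:gaugeless} agree with the diagrammatic result for this difference \cite{KniehlSpira,CKS},
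\begin{equation}
C_{2b}-C_{2d}=\bar x_t\left[-3-\frac{\alpha_s}{\pi}C_F\Big(\frac{21}{4}+\frac92L\Big)\right],\qquad C_F=\frac43 .
\end{equation}

The third check tests the $y_t^4$ term. Let $X_t=G_FM_t^2/(8\sqrt2\pi^2)$, with $M_t$ the pole mass, and switch off QCD. For a light Higgs boson $\bar x_t(M_t)=X_t(1+11X_t)$ \cite{HK}, which gives $\xi=3X_t(1+\frac{23}{6}X_t)$. The Higgs coupling to a light fermion carries the universal factor $1+\delta_u=1+\frac72X_t+\dots$. Step (iv), applied to a single light fermion, gives $\partial\ln m_0/\partial\ln v=1+6X_t$. The Higgs boson therefore has $dv/dh=1-\frac52X_t$, and its coupling to the $b$ quark carries the factor
\begin{equation}
1+\delta_u-\Big(1-\frac52X_t\Big)\xi=1+\delta_u-3X_t-4X_t^2 .
\end{equation}
The square of this factor is $(1+\delta_u)^2-6X_t-20X_t^2$. This is exactly the result of the two-loop calculation in Eqs.~(9) and (10) of Ref.~\cite{BFK}.

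\begin{table}[t]
\centering
\begin{tabular}{c@{\qquad}c@{\quad}c@{\quad}c@{\quad}c@{\qquad}c@{\quad}c}
\hline\hline
$\mu$&$y_t^2$&$g_s^2$&$g^2$&$g'^2$&$10^3\xi$, one loop&$10^3\xi$, two loops\\
\hline
$M_t/2$&0.946&1.486&0.424&0.127&8.99&8.87\\
$M_t$&0.870&1.358&0.419&0.128&8.27&8.78\\
$2M_t$&0.806&1.250&0.415&0.129&7.66&8.63\\
\hline\hline
\end{tabular}
\caption{Equation~\eqref{eq:xi} at three scales. The couplings $y_t$ and $g_s$ run at two loops, and $g$ and $g'$ at one loop.}
\label{tab:xi}
\end{table}

For $M_t=172.57$ GeV and $\alpha_s(M_Z)=0.1180$, the matching formulas of Ref.~\cite{Buttazzo} give $y_t=0.9329$, $g_s=1.1652$, $g=0.6476$ and $g'=0.3584$ at $\mu=M_t$. Then $F_1=-0.078$ and $F_2=0.141$. The four corrections in Eq.~\eqref{eq:xi} are $+8.63\%$, $-2.19\%$, $-0.27\%$ and $+0.08\%$, so the terms that survive in the heavy-top limit dominate. From TABLE~\ref{tab:xi},
\begin{equation}
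\xi=\big(8.78^{+0.09}_{-0.15}\big)\times10^{-3},
\label{eq:xinum}
\end{equation}
where the error is the scale variation. A shift of 0.5 GeV in $M_t$ changes $\xi$ by 0.6\%. In the rate, the scale variation falls from $^{+18}_{-14}\%$ at one loop to $^{+2.0}_{-3.5}\%$. An existing one-loop formula is upgraded to two loops by setting $m_t=167.4$ GeV in it.

Equation~\eqref{eq:LFC} contains both $m_b\bar s_Lb_R$ and $m_s\bar s_Rb_L$. Using $\langle K|\bar sb|B\rangle=f_0(q^2)(m_B^2-m_K^2)/(m_b-m_s)$, we obtain
\begin{equation}
\Gamma_{B\to K\phi}=\frac{\xi^2y^2|V_{ts}^*V_{tb}|^2}{32\pi v^2}
\left(\frac{m_b+m_s}{m_b-m_s}\right)^2\frac{(m_B^2-m_K^2)^2}{m_B^2}\,f_0^2(m_\phi^2)\,p_K ,
\label{eq:width}
\end{equation}
where $p_K$ is the kaon momentum in the $B$ rest frame. At $m_\phi=2.1$ GeV the lattice form factor is $f_0=0.372(10)$ \cite{HPQCDff,AbuAjamieh}. With $m_b/m_s=53.9$ and $\tau_{B^+}=1.638$ ps,
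\begin{equation}
Br[B^+\to K^+\phi]=0.462^{+0.009}_{-0.016}\;y^2
\left(\frac{|V_{ts}^*V_{tb}|}{0.0405}\right)^2\left(\frac{f_0}{0.372}\right)^2 .
\label{eq:Br}
\end{equation}
The recent one-loop value for the same form factor and mixing elements is $0.386\,y^2$ \cite{AbuAjamieh}. The two-loop vertex raises it by 11\%, and the strange quark mass by a further 8\%. The rate changes by less than 4\% over the range
\begin{equation}
1.9~{\rm GeV}\le m_\phi\le2.7~{\rm GeV}.
\label{eq:range}
\end{equation}
This range covers at least twice the error in Eq.~\eqref{eq:data} on each side, and we take it as the range in which $\phi$ can explain the excess. Writing $B_\chi=Br[\phi\to\bar\chi\chi]$, the 95\% interval for the rate implies $y^2B_\chi\le3.1\times10^{-5}$ throughout.

\section{DM relic density and constraints}\label{sec:relic}

Let $m_\phi>2m_\chi$. The mediator has the invisible width
\begin{equation}
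B_\chi\Gamma_\phi=\frac{\kappa^2m_\phi u_\phi^3}{16\pi},\qquad
u_\phi=\sqrt{1-4m_\chi^2/m_\phi^2}.
\label{eq:Gchi}
\end{equation}
We write the SM width of a scalar of mass $E$ as $y^2E\,\eta(E)$. The annihilation cross section at $s=E^2$, summed over SM final states, is
\begin{equation}
\sigma=\frac{\kappa^2y^2}{2}\,\frac{u\,s\,\eta(E)}{(s-m_\phi^2)^2+m_\phi^2\Gamma_\phi^2},\qquad
u=\sqrt{1-4m_\chi^2/s}.
\label{eq:sigma}
\end{equation}
We use a fixed-width Breit-Wigner propagator.\footnote{With an energy-dependent invisible width, $m_\phi\Gamma_\phi$ is replaced by a function that differs from it by at most $c\,|s-m_\phi^2|$, where $c=\kappa^2/16\pi$. This follows from $d(su^3)/ds=(3u-u^3)/2\le1$. The cross section then grows by at most a factor $1+c+c^2$, which is below 1.42 for $\kappa\le4$.} As in Ref.~\cite{AR}, this is the only process that changes the DM number, and the expansion history is standard. We make two assumptions about the DM, with $T_1=m_\chi/15$.

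(a) At plasma temperature $T_1$ the yield $Y$ is at least $10\,Y_{\rm obs}$, where $m_\chi Y_{\rm obs}=4.4\times10^{-10}$ GeV \cite{Planck}. For $m_\chi=1$ GeV the equilibrium yield at $T_1$ is about $800\,Y_{\rm obs}$.

(b) For $T<T_1$ the DM has a Maxwell-J\"uttner distribution with some temperature $T_\chi\le m_\chi/10$. The function $T_\chi(T)$ is otherwise arbitrary. This includes kinetic equilibrium, and it includes a decoupled DM gas kept thermal by $\chi\chi\to\phi\to\chi\chi$.

Let $S$ be the supremum of $\langle\sigma v\rangle$ over $T_\chi\le m_\chi/10$. We drop the production term in the Boltzmann equation, which can only increase $Y$, and integrate:
\begin{equation}
\frac{1}{Y_\infty}\le\frac{1}{Y(T_1)}+\sqrt{\frac{\pi}{45}}\,M_{\rm Pl}\,S\int_0^{T_1}g_*^{1/2}\,dT .
\end{equation}
Here $M_{\rm Pl}=1.22\times10^{19}$ GeV, and $g_*^{1/2}$ is defined as in Ref.~\cite{GG}. In the range \eqref{eq:range} we have $T_1\le90$ MeV, so the average of $g_*^{1/2}$ is below 4.5. The condition $Y_\infty\le Y_{\rm obs}$ then requires
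\begin{equation}
S\ge2.1\times10^{-9}~{\rm GeV}^{-2}.
\label{eq:Smin}
\end{equation}

We now bound $S$ from above. The thermal average \cite{GG} of Eq.~\eqref{eq:sigma} is
\begin{equation}
\langle\sigma v\rangle=\kappa^2y^2\int_{4m_\chi^2}^\infty
\frac{ds\;W(E)}{(s-m_\phi^2)^2+m_\phi^2\Gamma_\phi^2},\qquad
W=\frac{E^5u^3\,\eta(E)\,K_1(E/T_\chi)}{16\,m_\chi^4T_\chi K_2^2(m_\chi/T_\chi)} .
\end{equation}
Put $\delta=E-2m_\chi$ and $z=\delta/T_\chi$. The Bessel functions satisfy
\begin{equation}
K_1(w)\le\sqrt{\frac{\pi}{2w}}\,e^{-w}\Big(1+\frac{3}{8w}\Big),\qquad
K_2(w)\ge\sqrt{\frac{\pi}{2w}}\,e^{-w}\Big(1+\frac{15}{8w}\Big).
\end{equation}
Hence the ratio $K_1/K_2^2$ in $W$ is at most $m_\chi\sqrt{2/(\pi ET_\chi)}\,e^{-z}$. We also have $E^2u^2=\delta\,(E+2m_\chi)$ and $E(E+2m_\chi)\le8m_\chi^2e^{3\delta/4m_\chi}$. Assumption (b) gives $\delta/m_\chi\le z/10$, and therefore
\begin{equation}
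W\le\frac{2}{\sqrt\pi}\,\eta(E)\,e^{9\delta/8m_\chi}z^{3/2}e^{-z}
\le\frac{2}{\sqrt\pi}\,\eta(E)\,z^{3/2}e^{-71z/80}.
\label{eq:W}
\end{equation}

To isolate the $f_0(980)$ peak of the hadronic width, we split the integral at $E_0=1.5$ GeV and define
\begin{equation}
\eta_0=\sup_{E<E_0}\eta(E),\qquad
\bar\eta=\sup_{E\ge\max(E_0,2m_\chi)}\eta(E)\,e^{-2\delta/m_\chi}.
\end{equation}
Above $E_0$, Eq.~\eqref{eq:W} gives
\begin{equation}
W\le\frac{2\bar\eta}{\sqrt\pi}\,z^{3/2}e^{-11z/16}\le\frac{2\bar\eta}{\sqrt\pi}\Big(\frac{24}{11e}\Big)^{3/2},
\end{equation}
and the integral over the Breit-Wigner factor is at most $\pi/(m_\phi\Gamma_\phi)$. The region below $E_0$ exists only if $2m_\chi<E_0$, in which case $T_\chi\le E_0/20$. There $ds\le2E_0T_\chi\,dz$, so
\begin{equation}
\int_{E<E_0}W\,ds\le3\Big(\frac{80}{71}\Big)^{5/2}\eta_0E_0T_\chi\le0.203\,\eta_0E_0^2 .
\end{equation}
Adding the two regions gives, for every value of the width,
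\begin{equation}
S\le\kappa^2y^2\left[\frac{2.55\,\bar\eta}{m_\phi\Gamma_\phi}
+\frac{0.203\,\eta_0E_0^2}{(m_\phi^2-E_0^2)^2}\right].
\label{eq:Smax}
\end{equation}

The remaining inputs and constraints are as follows.

\begin{itemize}
\item {\it Invisible Higgs decay.} Mixing gives $\Gamma_{h\to\bar\chi\chi}=\kappa^2y^2m_h/16\pi$ at tree level, a standard constraint on this portal \cite{Krnjaic}. The limit $Br[h\to{\rm inv}]<0.107$ \cite{ATLAS} and the SM width of 4.1 MeV imply
\begin{equation}
\kappa^2y^2\le2.0\times10^{-4}.
\label{eq:hinv}
\end{equation}
At the best-fit rate this constraint alone allows widths up to $0.4$ GeV.

\item {\it Hadronic width.} The spectator-model formulas of Ref.~\cite{Winkler} give $\eta\simeq4.5\times10^{-8}$ at 2 GeV and $7\times10^{-8}$ at 2.7 GeV. With the charm and $\tau$ channels included they give $\bar\eta\lesssim10^{-7}$ for $m_\chi\le1.35$ GeV. At the $f_0(980)$ peak, $\eta$ is of order $10^{-6}$. These estimates are uncertain, especially below 2 GeV, so we assume only
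\begin{equation}
\bar\eta\le3\times10^{-7},\qquad\eta_0\le4\times10^{-6}.
\label{eq:had}
\end{equation}

\item {\it Kaon decay.} The same $\xi$ governs $s\to d\phi$, so it cancels to all orders in the ratio of the top-induced $K$ and $B$ rates. For $m_\phi<2m_\mu$, the analogue of Eq.~\eqref{eq:width} with $|V_{td}|=0.0086$ and $f_0^{K\pi}\simeq0.98$ gives
\begin{equation}
Br[K^+\to\pi^+\phi]\simeq3\times10^{-3}\,Br[B^+\to K^+\phi].
\label{eq:K}
\end{equation}
The NA62 limits on an invisible $\phi$ are of order $10^{-10}$ or below away from the $\pi^0$ mass, and of order $10^{-9}$ near it \cite{NA62a,NA62b}.
\end{itemize}

\section{Results and discussion}\label{sec:results}

By Eqs.~\eqref{eq:range}, \eqref{eq:hinv} and \eqref{eq:had}, the second term of Eq.~\eqref{eq:Smax} is below $2\times10^{-10}~{\rm GeV}^{-2}$. The first term must then be at least $1.9\times10^{-9}~{\rm GeV}^{-2}$. We eliminate $\kappa$ from this condition in two ways, using Eq.~\eqref{eq:hinv} or Eq.~\eqref{eq:Gchi}:
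\begin{align}
m_\phi\Gamma_\phi&\le0.027~{\rm GeV}^2\,\Big(\frac{\bar\eta}{10^{-7}}\Big),\label{eq:narrow}\\
u_\phi^3&\le0.058\,\Big(\frac{\bar\eta}{10^{-7}}\Big)\Big(\frac{y^2B_\chi}{3.1\times10^{-5}}\Big)\Big(\frac{1.9~{\rm GeV}}{m_\phi}\Big)^2.\label{eq:thr}
\end{align}
For $\bar\eta=10^{-7}$ these give $\Gamma_\phi\lesssim14$ MeV and $2m_\chi/m_\phi\gtrsim0.92$. At the upper limit in Eq.~\eqref{eq:had} they give $\Gamma_\phi\lesssim43$ MeV and $2m_\chi/m_\phi\gtrsim0.83$. A broader mediator, or a lighter DM particle, leaves too much DM for every temperature history allowed by (a) and (b).

The Belle search looks for a peak in $p_K$ \cite{Belle}. Since $|dp_K/dq^2|=E_K/(2m_Bp_K)$, Eqs.~\eqref{eq:had} and \eqref{eq:narrow} limit the half-width of this peak to $w_K\lesssim8$ MeV. The veto extends three resolution widths beyond the $D^{*0}$ peak and ends between 2.10 and 2.118 GeV \cite{Belle,AbuAjamieh}. This indicates a resolution $\sigma_p$ of 12 to 15 MeV there, larger than $w_K$.

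We can estimate the remaining loss of sensitivity. In a background-dominated fit, a Gaussian template recovers a fraction $e^{a^2}{\rm erfc}(a)$ of a smeared Lorentzian signal, where $a=w_K/2\sigma_p$. This is at least 0.67 for $\sigma_p\ge10$ MeV. The limit just above the veto, about $1.3\times10^{-6}$ \cite{Belle,AbuAjamieh}, would weaken to about $2\times10^{-6}$. It stays below the 95\% interval for the Belle II rate.

We therefore apply Belle's exclusion of the two-body explanation at the masses it tests. Within the range \eqref{eq:range}, only the charm veto remains. Together with Eq.~\eqref{eq:thr}, this gives
\begin{equation}
1.9~{\rm GeV}\lesssim m_\phi\lesssim2.12~{\rm GeV},\qquad
0.79~{\rm GeV}\lesssim m_\chi\lesssim1.06~{\rm GeV}.
\label{eq:window}
\end{equation}
The two ends of the $m_\phi$ interval come from Refs.~\cite{Gartner,Belle}. What Eqs.~\eqref{eq:narrow} and \eqref{eq:thr} add is that a large width offers no escape, and that the DM mass is fixed along with the mediator mass. From Eqs.~\eqref{eq:data} and \eqref{eq:Br}, the coupling is
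\begin{equation}
|y|\sqrt{B_\chi}=\big(4.46^{+0.42}_{-0.92}\big)\times10^{-3},
\end{equation}
with a 95\% interval of $[2.7,5.5]\times10^{-3}$. These errors are experimental. The scale error is below 2\%, and the form factor error is about 3\%. The one-loop central value is $4.88\times10^{-3}$ \cite{AbuAjamieh}.

If instead $m_\phi<2m_\chi$, the mediator itself must leave the detector. The rate requires $y^2\gtrsim7\times10^{-6}$. In the range \eqref{eq:range} the dimuon channel alone then gives $c\tau_\phi\lesssim2$ mm, which is far too short. The solution with $m_\phi<2m_\mu$ retained in Ref.~\cite{AR} lies far from the mass in Eq.~\eqref{eq:data}. By Eq.~\eqref{eq:K} it also predicts $Br[K^+\to\pi^+\phi]\gtrsim10^{-8}$. It is thus excluded by the same kaon decay that Ref.~\cite{AR} used for $m_\phi>2m_\chi$.

These results do not all have the same status. Equations~\eqref{eq:master} and \eqref{eq:xi} are statements of perturbation theory, independent of the DM and of the excess. Equations~\eqref{eq:narrow} and \eqref{eq:thr} are inequalities that follow from the assumptions of Sec.~\ref{sec:relic}. The window \eqref{eq:window} also relies on the hadronic limits \eqref{eq:had} and on our estimate of the Belle response. It is not a statistical combination of the two experiments. It is a necessary condition, and we have not shown that any given point in it reproduces the relic density.

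\section{Conclusion}\label{sec:conclusion}

We have expressed the flavor-changing coupling of a light Higgs-mixed scalar through SM renormalization group functions and a threshold correction of lower loop order. The resulting two-loop vertex reproduces the known heavy-top limits of the diagonal couplings. It reduces the scale uncertainty of $B\to K\phi$ by more than a factor of five, to below the form factor uncertainty. The same coefficient applies to $B\to K^*\phi$, $B\to X_s\phi$ and the top contribution to $K\to\pi\phi$, so it can be used in other searches for this scalar.

For thermal Majorana DM and the assumed hadronic width, the relic density and the invisible Higgs width force the mediator to be narrow and close to the DM threshold. The model can then explain the Belle II excess only with a mediator near 2 GeV and DM near 1 GeV. A search inside the $D^{(*)0}$ veto, with the sensitivity Belle has reached next to it, would test this remaining region.

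\appendix
\section{The one-loop threshold factor}\label{app:r}

We expand the down-quark self-energy to first order in the external momentum and in $Y_d$, in the 't~Hooft-Feynman gauge. Neutral bosons and tadpoles contribute equally to all flavors and cancel in $r$. For the partner of the top, $W$ and charged Goldstone exchange give, after $\overline{\rm MS}$ subtraction,
\begin{equation}
\delta Z_L=k\Big[(y_t^2+g^2)\,b_1(m_t)-\frac{g^2}{2}\Big],\qquad
\delta Z_R=0,\qquad
\frac{\delta C}{C}=k\,y_t^2\,b_0(m_t),
\end{equation}
where
\begin{equation}
b_n(m)=-\int_0^1dt\;t^n\ln\frac{tM_W^2+(1-t)m^2}{\mu^2}.
\end{equation}
The other two flavors follow from $y_t,m_t\to0$. The relative mass shift is $\delta C/C-\delta Z_L/2$, so
\begin{equation}
\frac{\ln r}{k}=y_t^2\Big[b_0(m_t)-\frac12b_1(m_t)\Big]-\frac{g^2}{2}\big[b_1(m_t)-b_1(0)\big].
\label{eq:rb}
\end{equation}
The integrals are
\begin{align}
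b_0(m_t)&=L+1-\frac{\ln x}{x-1},\qquad
b_1(0)=\frac L2+\frac14+\frac{\ln x}{2},\nonumber\\
b_1(m_t)&=\frac L2+\frac34+\frac{1}{2(x-1)}-\frac{(2x-1)\ln x}{2(x-1)^2}.
\end{align}
Substituting them in Eq.~\eqref{eq:rb}, with $g^2/2=y_t^2/x$, gives Eq.~\eqref{eq:r}. This factor is the flavor-dependent part of the known one-loop relation between quark masses and Yukawa couplings \cite{HK}.

The result does not depend on the gauge. In a general renormalizable gauge the Goldstone boson contributes $y_t^2(b_0-b_1/2)$, evaluated at its gauge-dependent mass. The unphysical pole of the $W$ propagator lies at the same mass and contributes $\delta Z_L=-ky_t^2(b_1-2b_0)$, up to a flavor-independent term. The two cancel in $r$.

\begin{thebibliography}{99}
\bibitem{HPQCDpred} W.~G.~Parrott, C.~Bouchard and C.~T.~H.~Davies, Phys. Rev. D {\bf 107}, 014511 (2023); erratum {\it ibid.} {\bf 107}, 119903 (2023).
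\bibitem{BelleII} I.~Adachi {\it et al.} (Belle II), Phys. Rev. D {\bf 109}, 112006 (2024), arXiv:2311.14647.
\bibitem{Altmannshofer} W.~Altmannshofer, A.~Crivellin, H.~Haigh, G.~Inguglia and J.~Martin Camalich, Phys. Rev. D {\bf 109}, 075008 (2024), arXiv:2311.14629.
\bibitem{Gartner} L.~G\"artner, N.~Krug, T.~Kuhr, M.~A.~Schmidt, S.~Stefkova and B.~Yabsley, arXiv:2602.09666.
\bibitem{Belle} M.~Abumusabh {\it et al.} (Belle and Belle II), arXiv:2601.07104.
\bibitem{BM} A.~Berezhnoy and D.~Melikhov, arXiv:2309.17191.
\bibitem{BLM} A.~Berezhnoy, W.~Lucha and D.~Melikhov, arXiv:2609.13069.
\bibitem{SchmidtHoberg} K.~Schmidt-Hoberg, F.~Staub and M.~W.~Winkler, Phys. Lett. B {\bf 727}, 506 (2013), arXiv:1310.6752.
\bibitem{Krnjaic} G.~Krnjaic, Phys. Rev. D {\bf 94}, 073009 (2016), arXiv:1512.04119.
\bibitem{AR} M.~Abdughani and Y.~Reyimuaji, arXiv:2309.03706.
\bibitem{Binder1} T.~Binder, T.~Bringmann, M.~Gustafsson and A.~Hryczuk, Phys. Rev. D {\bf 96}, 115010 (2017), arXiv:1706.07433.
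\bibitem{Binder2} T.~Binder, S.~Chakraborti, S.~Matsumoto and Y.~Watanabe, arXiv:2205.10149.
\bibitem{Willey} R.~S.~Willey and H.~L.~Yu, Phys. Rev. D {\bf 26}, 3086 (1982); B.~Grzadkowski and P.~Krawczyk, Z. Phys. C {\bf 18}, 43 (1983).
\bibitem{Chivukula} R.~S.~Chivukula and A.~V.~Manohar, Phys. Lett. B {\bf 207}, 86 (1988).
\bibitem{Grinstein} B.~Grinstein, L.~J.~Hall and L.~Randall, Phys. Lett. B {\bf 211}, 363 (1988).
\bibitem{Winkler} M.~W.~Winkler, Phys. Rev. D {\bf 99}, 015018 (2019), arXiv:1809.01876.
\bibitem{Kachanovich} A.~Kachanovich, U.~Nierste and I.~Ni\v{s}and\v{z}i\'c, Eur. Phys. J. C {\bf 80}, 669 (2020), arXiv:2003.01788.
\bibitem{Delaunay} C.~Delaunay {\it et al.}, arXiv:2501.16477.
\bibitem{AbuAjamieh} F.~Abu-Ajamieh and I.~Mahmoud, arXiv:2612.23066.
\bibitem{LET} B.~A.~Kniehl and M.~Spira, Z. Phys. C {\bf 69}, 77 (1995), and references therein.
\bibitem{KniehlSpira} B.~A.~Kniehl and M.~Spira, Nucl. Phys. B {\bf 432}, 39 (1994); A.~Kwiatkowski and M.~Steinhauser, Phys. Lett. B {\bf 338}, 66 (1994); erratum {\it ibid.} {\bf 342}, 455 (1995).
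\bibitem{CKS} K.~G.~Chetyrkin, B.~A.~Kniehl and M.~Steinhauser, Nucl. Phys. B {\bf 490}, 19 (1997), hep-ph/9701277.
\bibitem{BFK} M.~Butensch\"on, F.~Fugel and B.~A.~Kniehl, Phys. Rev. Lett. {\bf 98}, 071602 (2007), hep-ph/0612184.
\bibitem{MV} M.~E.~Machacek and M.~T.~Vaughn, Nucl. Phys. B {\bf 236}, 221 (1984).
\bibitem{LuoXiao} M.~Luo and Y.~Xiao, Phys. Rev. Lett. {\bf 90}, 011601 (2003).
\bibitem{HK} R.~Hempfling and B.~A.~Kniehl, Phys. Rev. D {\bf 51}, 1386 (1995).
\bibitem{Buttazzo} D.~Buttazzo {\it et al.}, JHEP {\bf 12}, 089 (2013), arXiv:1307.3536.
\bibitem{HPQCDff} W.~G.~Parrott, C.~Bouchard and C.~T.~H.~Davies, Phys. Rev. D {\bf 107}, 014510 (2023), arXiv:2207.12468.
\bibitem{Planck} N.~Aghanim {\it et al.} (Planck), Astron. Astrophys. {\bf 641}, A6 (2020), arXiv:1807.06209.
\bibitem{GG} P.~Gondolo and G.~Gelmini, Nucl. Phys. B {\bf 360}, 145 (1991).
\bibitem{ATLAS} ATLAS Collaboration, Phys. Lett. B {\bf 842}, 137963 (2023), arXiv:2301.10731.
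\bibitem{NA62a} E.~Cortina Gil {\it et al.} (NA62), JHEP {\bf 06}, 093 (2021), arXiv:2103.15389.
\bibitem{NA62b} E.~Cortina Gil {\it et al.} (NA62), JHEP {\bf 02}, 201 (2021), arXiv:2010.07644.
\end{thebibliography}

\end{document}
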